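\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}{\mathbb{E}}

\begin{document}

\title{Near-Deterministic Linear Optics Teleportation through Lossy Channels\\ with Independent Single Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a scheme that teleports an unknown polarization state faithfully, with success probability approaching one, using only $N$ independent single photons, fixed beam splitters and on-off detectors. The only feed-forward is a final passive correction by the receiver. No entangled-photon source, heralded resource state, quantum non-demolition measurement or Kerr medium is needed. Through a channel of transmissivity $\eta$ the failure probability is at most $1.9(\eta N)^{-1/3}$. This scaling is optimal among fixed networks in which the auxiliary photons do not interfere with one another. With sources of efficiency $s$ and detectors of efficiency $\delta$ the success probability tends to $s\delta$, which no passive scheme can exceed. The scheme also teleports qudits, entanglement and multiphoton states, and it converts partial distinguishability of the photons into loss.
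\end{abstract}

\maketitle

Quantum teleportation \cite{Bennett,Bouwmeester} moves an unknown state from a sender (Alice) to a receiver (Bob) without exposing it to the channel between them. Together with entanglement swapping \cite{Zukowski}, it underlies quantum repeaters \cite{Briegel} and linear optics quantum computation \cite{KLM}. The textbook protocol needs a shared entangled pair and a complete Bell-state measurement (BSM). Neither is available on demand from single photons and beam splitters, and loss makes the pair harder to supply as the distance grows \cite{Peng}.

Chen, Lu and Zhang \cite{CLZ} proposed to replace the pair by two independent single photons. Their teleporter delivers the polarization state with probability $1/2$, and it uses a quantum non-demolition measurement (QNDM) and a complete BSM based on the Kerr effect. Purely linear schemes that approach certainty rely on larger entangled states. Examples are the teleporter of Knill, Laflamme and Milburn (KLM) \cite{KLM}, the boosted BSMs of Refs.~\cite{Grice,EvL}, and teleportation with squeezed light \cite{Takeda}. The multiphoton states of Refs.~\cite{KLM,Grice,EvL} can be made from single photons, but only by heralding and switching before the input is measured \cite{Franson,Bartolucci,Guanzon}. Without such switching the known results stay well below one. A fixed analyzer identifies at most half of the Bell states unaided \cite{CL}. With unentangled auxiliary photons it reaches $25/32$ \cite{EvL}, and the best published value known to us is $403/512$ \cite{YIY,Kumar}. The related single-rail measurement has reached $147/256$ \cite{Sajjad}. These figures do not include the cost of the entangled pair. Applying the best analyzer to the two photons of Ref.~\cite{CLZ} gives $403/1024$.

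This paper shows that independent single photons and fixed optics suffice for faithful teleportation with success probability arbitrarily close to one. The channel may have any nonzero transmissivity. Nothing is switched until Alice's measurement is over, after which Bob only recombines some of his modes, much as he selects a mode in the KLM teleporter. We obtain the success probability exactly, including loss in the sources, channel and detectors. We then extend the scheme to other inputs and to long distances, and prove two optimality statements.

The closest earlier schemes are arrays of quantum scissors \cite{Pegg}. Ralph and Lund \cite{RL} split a field among many scissors and recombine the outputs to amplify it. Andersen and Ralph \cite{AR} teleport continuous-variable states with the same layout, and Goyal and Konrad \cite{GK} teleport qudits with one pair of scissors per mode. In all of these every element of the array must succeed. With linear optics the success probability is then exponentially small in the size of the array. We use this layout, together with the weak tapping familiar from repeaters and qubit amplifiers \cite{DLCZ,GPS}. What is new is that we accept every click pattern and let the pattern determine the output mode.

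Recall how one pair of scissors works. An auxiliary photon is split into $\sqrt{1-p}\,b^\dagger+\sqrt p\,a^\dagger$. Bob keeps mode $b$. Alice mixes mode $a$ with the input $(\psi_0+\psi_1x^\dagger)\ket0$ on a balanced beam splitter,
\begin{equation}
x^\dagger\to\frac{c_+^\dagger+c_-^\dagger}{\sqrt2},\qquad
a^\dagger\to\frac{c_+^\dagger-c_-^\dagger}{\sqrt2}.
\label{bs}
\end{equation}
One photon in $c_\sigma$, with $\sigma=\pm$, leaves Bob with a state proportional to $(\sqrt p\,\psi_0+\sigma\sqrt{1-p}\,\psi_1b^\dagger)\ket0$. No click and two photons are both normally counted as failures. In an array, however, a silent element only shows that the input photon went elsewhere, and Bob can ignore it. Two photons do reveal the input, but this is rare when $p$ is small. Small $p$ also distorts the state above. As we now show, the distortion is compensated when about $np$ out of $n$ elements click.

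Let the input be one photon in $d$ modes,
\begin{equation}
\ket\psi=\sum_{\mu=1}^d\psi_\mu x_\mu^\dagger\ket0 .
\label{input}
\end{equation}
For polarization $d=2$, and a polarizing beam splitter separates the two modes. The teleporter has $N=dn$ sites, labeled $(\mu,j)$ with $j=1,\dots,n$. For each site Bob prepares one photon, taps it with probability $p$, sends the tapped part to Alice and stores the rest. Alice divides each input mode evenly, $x_\mu^\dagger\to n^{-1/2}\sum_jx_{\mu j}^\dagger$. At every site she applies Eq.~(\ref{bs}) and monitors both outputs with on-off detectors.

Call a site \emph{marked} if exactly one of its detectors clicks. Alice reports the set $S_\mu$ of marked sites for each $\mu$, and the sign $\sigma_{\mu j}$ of each detector that clicked there. Let
\begin{equation}
K_\mu=|S_\mu|,\qquad k=\min_\mu K_\mu .
\end{equation}
Bob takes the first $k$ sites of each $S_\mu$, forming a set $T_\mu$. He corrects their signs and joins them on a balanced combiner, so that his output modes are
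\begin{equation}
B_\mu^\dagger=\frac1{\sqrt k}\sum_{j\in T_\mu}\sigma_{\mu j}b_{\mu j}^\dagger .
\label{B}
\end{equation}
He discards all other light. If $k=0$ he outputs the vacuum.

Let $s$, $\eta$ and $\delta$ be the efficiencies of the sources, the channel and the detectors. Equal loss behind a beam splitter can be moved in front of it. Each auxiliary photon is therefore described by
\begin{equation}
\sqrt\beta\,b^\dagger+\sqrt r\,a^\dagger+\sqrt{1-\beta-r}\,e^\dagger,
\label{aux}
\end{equation}
where $\beta=s(1-p)$, $r=s\eta\delta p$, and $e$ is a loss mode belonging to that site. The input photon reaches the detectors with amplitude $\sqrt\delta$.

A marked site can have a photon in its mode $b$ only if its click was caused by the input photon. Hence Bob's marked sites hold at most one photon altogether. Fix Alice's record $R$ and collect the terms in which they do hold one. In these terms every other marked site was triggered by its own auxiliary photon, and every unmarked site has its photon in $b$ or $e$. Their sum is
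\begin{equation}
\ket{\chi_R}\otimes\sqrt{\frac{\delta\beta}{nr}}\,
\sum_\mu\psi_\mu\sum_{j\in S_\mu}\sigma_{\mu j}b_{\mu j}^\dagger\ket0 .
\label{state}
\end{equation}
Here $\ket{\chi_R}$ contains a factor $\sigma\sqrt{r/2}\,c_\sigma^\dagger$ for each marked site and a factor $\sqrt\beta\,b^\dagger+\sqrt{1-\beta-r}\,e^\dagger$ for each unmarked site. To check Eq.~(\ref{state}), note that the site reached by the input photon contributes $\psi_\mu\sqrt{\delta\beta/2n}\,c_\sigma^\dagger b^\dagger$ in place of $\sigma\sqrt{r/2}\,c_\sigma^\dagger$. The vector $\ket{\chi_R}$ does not depend on $\psi$, and its squared norm is
\begin{equation}
w(R)=(r/2)^K(1-r)^{N-K},\qquad K=\sum_\mu K_\mu .
\end{equation}
This is the probability of $R$ when sites are marked independently with probability $r$. We write $\av$ for averages over this distribution.

The component of the double sum in Eq.~(\ref{state}) that lies in the output modes is $\sqrt k\sum_\mu\psi_\mu B_\mu^\dagger\ket0$. It is exactly the input state. In every other term the output is empty and the discarded modes hold one more photon, so no coherence remains between the two cases. Summing over $R$, we find that the teleporter is the erasure channel
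\begin{equation}
\ket\psi\bra\psi\to P\ket\psi\bra\psi+(1-P)\ket0\bra0
\label{erasure}
\end{equation}
with
\begin{equation}
P=s\delta\,(1-p)\,\frac{\av[\min_\mu K_\mu]}{nr},
\label{P}
\end{equation}
where the $K_\mu$ are independent binomial variables with parameters $(n,r)$. The channel loss enters only through the mean number $nr$ of marked sites per mode. Photons lost at unmarked sites do no harm, because Bob discards those sites anyway.

For polarization, $\min(K_1,K_2)=(K_1+K_2-|K_1-K_2|)/2$ and $\av|K_1-K_2|\le\sqrt{2nr(1-r)}$. Therefore
\begin{equation}
P\ge s\delta\,(1-p)\left[1-\sqrt{\frac{1-r}{Nr}}\,\right].
\label{finite}
\end{equation}
Choosing $p=(4s\delta\eta N)^{-1/3}$, once this is less than one, gives our main result:
\begin{equation}
P\ge s\delta\left[1-3\,(4s\delta\eta N)^{-1/3}\right].
\label{main}
\end{equation}
With ideal sources and detectors, $P\to1$ for every $\eta>0$.

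Consider the lossless case. For $N=2$ and $p=1/2$, Eq.~(\ref{P}) gives the familiar value $1/4$. For $N=32$ and $p=1/4$, Eq.~(\ref{finite}) gives $P>0.52$, which exceeds the $1/2$ of Ref.~\cite{CLZ} without any nonlinear device. For $N=600$ and $p=0.075$ it gives $P>0.79$, which exceeds $403/512$ although no entangled pair has been supplied. In the lossless case success can also be heralded without touching the output. A failure means either that Alice received two photons at one site, or that Bob's photon left the marked sites by a port other than the $B_\mu$. Number-resolving detectors at Alice and a detector on those ports reveal both events. With loss, some failures go unannounced and leave the output empty, but a photon that does emerge is always in the correct state.

The same formula covers qudits. For $t>0$ one has $\av e^{t(nr-K_\mu)}\le e^{nrt^2/2}$. Jensen's inequality then gives $\av\max_\mu(nr-K_\mu)\le t^{-1}\ln d+nrt/2$. Optimizing $t$,
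\begin{equation}
P\ge s\delta\,(1-p)\left[1-\sqrt{\frac{2\ln d}{nr}}\,\right].
\end{equation}
Thus $N=O(d\ln d/(s\delta\eta\varepsilon^3))$ photons give $P\ge s\delta(1-\varepsilon)$, whereas the $d$ scissors of Ref.~\cite{GK} succeed with probability $2^{-d}$.

Entanglement swapping needs no further apparatus. Equation~(\ref{state}) is linear in $\psi$ and $P$ does not depend on $\psi$. If the input photon is entangled with another system, that entanglement passes intact to Bob's photon with the probability (\ref{P}).

The input may also contain several photons. Take $s=\delta=1$, and let Bob combine all $K_\mu$ marked sites of each mode. Consider first one mode with $K$ marked sites. Retain the events in which each marked site registers exactly one photon, its loss mode is empty, and the other ports of Bob's combiner are empty. An input of $\nu$ photons must then reach $\nu$ distinct marked sites. Splitting $x^{\dagger\nu}/\sqrt{\nu!}$ gives each such set of sites the amplitude $\sqrt{\nu!/n^\nu}$. As in Eq.~(\ref{state}), each $x_j^\dagger$ is replaced by $\sqrt{\beta/r}\,\sigma_jb_j^\dagger$, and the combiner replaces $\sigma_jb_j^\dagger$ by $B^\dagger/\sqrt K$. Summing over the $\binom K\nu$ sets gives the Kraus operator $\ket\nu\to\sqrt{w(R)}\,g_K(\nu)\ket\nu$, with
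\begin{equation}
g_K(\nu)=(K)_\nu\left(\frac{\beta}{nrK}\right)^{\nu/2}.
\end{equation}
Here $(K)_\nu=K(K-1)\cdots(K-\nu+1)$, $g_K(0)=1$, and $g_K(\nu)=0$ for $\nu>K$.

For $\nu\le n$ we use the identity $\av[(K)_\nu f(K)]=(n)_\nu r^\nu\,\av f(\nu+K')$, where $K'$ is binomial with parameters $(n-\nu,r)$. Together with Jensen's inequality it yields
\begin{align}
\av g_K(\nu)&\ge(1-p)^{\nu/2}\,\frac{(n)_\nu}{n^\nu}
\left[1+\frac{\nu(1-r)}{nr}\right]^{-\nu/2}\nonumber\\
&\ge1-\nu p-\frac{\nu^2}{2nr}.
\label{g}
\end{align}
The last step bounds the three factors below by $1-\nu p$, $1-\nu^2/2n$ and $1-\nu^2(1-r)/2nr$. For $\nu>n$ the final bound is negative, so it holds trivially. With several modes the factors $\av g$ multiply. They are nonnegative, so their product still obeys the final bound with $\nu$ the total photon number.

The entanglement fidelity $F$ is the sum of the squared moduli of the expectation values of all Kraus operators in the input state. Keeping only the operators above and using convexity gives $F\ge\langle\av g\rangle^2$. Hence
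\begin{equation}
1-F\le2p\langle\nu\rangle+\frac{\langle\nu^2\rangle}{\eta np}.
\label{cv}
\end{equation}
No run is rejected here. With $p\propto(\eta n)^{-1/2}$, any state with finite $\langle\nu^2\rangle$ is teleported deterministically with infidelity $O((\eta n)^{-1/2})$. This achieves the goal of Ref.~\cite{AR} with neither complete BSMs nor postselection.

So far the photons were taken to be identical. Return to the input (\ref{input}) and give it an internal (for example spectral) state $\tau$, independent of $\psi$. Give the auxiliary photons independent internal states $\rho$, and let all devices be insensitive to this degree of freedom. The terms contributing to the output are still those of Eq.~(\ref{state}). Compare two of them, in which the input photon reaches different sites whose auxiliary photons have pure internal states $\ket u$ and $\ket{u'}$. Tracing out the detected photons leaves the operator $\ket u\bra u\tau\ket{u'}\bra{u'}$ on Bob's photon. Its average is $\rho\tau\rho$. Every coherence between distinct sites is therefore multiplied by
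\begin{equation}
v=\mathrm{tr}(\rho\tau\rho),
\end{equation}
and the populations are unchanged. After the combiner, the factor $k$ in the output density matrix becomes $kv$ off the diagonal and $kv+1-v$ on it, for $k\ge1$. The one-photon part of the output is
\begin{equation}
\frac{\delta\beta}{nr}\Big[v\,\av[k]\,\ket\psi\bra\psi+(1-v)\Pr(k\ge1)\,D_\psi\Big],
\end{equation}
with $D_\psi=\sum_\mu|\psi_\mu|^2\ket\mu\bra\mu$. A photon emerges with probability at least $vP$, and its polarization infidelity is at most $(1-v)/(v\,\av[k])$. This tends to zero as $nr$ grows, for any $v>0$. The array thus performs error filtration \cite{filter}. Independent, identically distributed phase errors $\phi$ at the sites act in the same way and multiply $v$ by $|\langle e^{i\phi}\rangle|^2$. A phase common to all sites has no effect.

For long distances the teleporters can be placed in series, as envisaged in Ref.~\cite{CLZ}. An empty input gives an empty output, since no marked site can then hold a photon. Hence $M$ links form an erasure channel with success probability $P^M$. For $s=\delta=1$ and transmissivity $\eta$ per link, Eq.~(\ref{main}) shows that
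\begin{equation}
N\ge\frac{27M^3}{4\eta\varepsilon^3}
\end{equation}
photons per station deliver a polarization qubit with probability at least $1-\varepsilon$. At fixed station spacing the cost is polynomial in the distance, and no purification is involved. If $s\delta<1$, each link erases the qubit with probability close to $1-s\delta$, and a loss-tolerant code \cite{VBR} has to be added.

Like any teleportation scheme, ours needs memory at the receiver. Bob must store his modes coherently until the tapped light has reached Alice and her record has returned. A storage efficiency $m$ replaces $\beta$ by $m\beta$ and so multiplies $P$ by $m$. Uniform loss in Bob's combiner or Alice's splitter, both of which can be built with depth $O(\log n)$, likewise multiplies $P$ by a single transmission factor. Alice needs no memory or switch. Dark counts and multiphoton emission are not included in our formulas. In particular, a dark count can mark a site whose photon is still with Bob, so its probability should be small compared with $r$.

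We now ask how much room for improvement is left. First, the limit $s\delta$ in Eq.~(\ref{main}) cannot be beaten by passive optics, even with feed-forward. Let any number of photons, from sources of efficiency $s>0$, pass through an adaptive passive network. The network sends some modes to Alice and finally delivers Bob's output. Let Alice's analyzer be adaptive and passive as well, with detectors of efficiency $\delta$ and with no light leaving it. Suppose the overall channel $\Lambda$ has the form (\ref{erasure}) with $d\ge2$.

Following Berry and Lvovsky \cite{BL}, we use the fact that uniform loss $L$ commutes with every passive interferometer. The source loss can be moved forward, step by step, until it reaches the output modes or is absorbed into a measurement or into Alice's analyzer. Her detector loss can be moved backward to the input in the same way, since loss may be added freely to modes that she discards. Thus $\Lambda=L_s\circ\Lambda'\circ L_\delta$ for some channel $\Lambda'$, and
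\begin{equation}
\Lambda(\psi)=\delta\,L_s\Lambda'(\psi)+(1-\delta)\,L_s\Lambda'(\ket0\bra0).
\end{equation}
If the second term is present, it is independent of $\psi$ and is supported on the span of $\ket0$ and $\ket\psi$ for every $\psi$. It must therefore be the vacuum. Also, $\Lambda'(\psi)$ has no multiphoton component, since one would survive $L_s$ with positive probability. The one-photon weight of the first term is then at most $s\delta$. This proves $P\le s\delta$, a bound that Eq.~(\ref{main}) approaches for every $\eta>0$.

Second, the exponent $1/3$ is optimal as long as the auxiliary photons do not meet. Take $d=2$ and $s=\delta=1$. Let photon $j$ be tapped with any probability $p_j$ and sent through the channel to its own cell, for $j=1,\dots,N$. Alice distributes the input among the cells by any fixed passive network. Each cell contains any fixed interferometer followed by photon counters, and Bob may apply any quantum operation. We show that every such realization of Eq.~(\ref{erasure}) has a failure probability $\varepsilon=1-P$ obeying
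\begin{equation}
\varepsilon\ge\min\left\{\tfrac1{16},\;0.19\,(\eta N)^{-1/3}\right\}.
\label{lower}
\end{equation}
This is within a factor of ten of Eq.~(\ref{main}) for large $\eta N$.

We may count all discarded light, treat the channel loss of each cell as one more counter of that cell, and tell Bob every result. This can only help him. Let counter $i$ receive the input with amplitude $\langle u_i|\psi\rangle$ and the auxiliary photon of its cell with amplitude $\alpha_i$. Put $m_j=\frac12\sum_{i\in j}\langle u_i|u_i\rangle$, so that $\sum_jm_j=1$. The successful branches add up to $P$ times the identity map, so each is proportional to the identity. A record with measurement operator $E\ge0$ on the input therefore contributes at most the smallest eigenvalue of $E$ to $P$.

If a cell counts two photons, or a counter with $\alpha_i=0$ fires, then $E$ has rank at most one and the record contributes nothing. For all other records, the argument leading to Eq.~(\ref{state}) gives
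\begin{equation}
E=w\sum_jX_j,\qquad X_j=(1-p_j)\frac{\ket{u_i}\bra{u_i}}{|\alpha_i|^2}.
\end{equation}
Here $i$ is the counter that fired in cell $j$, and $X_j=0$ if none did. The weight $w$ is the probability of the record with no input, under which the $X_j$ are independent. Write $X_j=t_j+\mathbf y_j\cdot\boldsymbol\sigma$ in terms of the Pauli matrices, with $|\mathbf y_j|=t_j$. Then $\av t_j\le(1-p_j)m_j$ and $\Pr(t_j>0)\le\eta p_j$. The smallest eigenvalue of $\sum_jX_j$ is $\sum_jt_j-|\sum_j\mathbf y_j|$, so
\begin{equation}
\varepsilon\ge\Big(1-\sum_j\av t_j\Big)+\av\Big|\sum_j\mathbf y_j\Big| .
\label{two}
\end{equation}
The bracket is at least $\sum_jp_jm_j$. Assume $\varepsilon\le1/16$ and let $J=\{j:p_j\le4\varepsilon\}$. The cells outside $J$ have total weight $\sum m_j\le1/4$. Hence $\sum_{j\in J}\av t_j\ge3/4-\varepsilon\ge11/16$.

To bound the last term of Eq.~(\ref{two}), take an independent copy $(t_j',\mathbf y_j')$ of all the variables. Let $I_j=1$ if $j\in J$, $t_j>0$ and $t_j'=0$, and $I_j=0$ otherwise. The differences $\mathbf y_j-\mathbf y_j'$ are independent and symmetric, so they may be multiplied by independent random signs $\xi_j$. We use the Khintchine--Kahane inequality \cite{LO}, which states that $\av|\sum_j\xi_j\mathbf z_j|\ge(\frac12\sum_j|\mathbf z_j|^2)^{1/2}$ for fixed Euclidean vectors $\mathbf z_j$. It gives
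\begin{align}
\varepsilon&\ge\frac12\,\av\Big|\sum_j(\mathbf y_j-\mathbf y_j')\Big|
\ge\frac1{2\sqrt2}\,\av\Big(\sum_jI_jt_j^2\Big)^{1/2}\nonumber\\
&\ge\frac1{2\sqrt2}\sum_j\av[I_jt_j]\;\av\Big(1+\sum_{l\ne j}I_l\Big)^{-1/2},
\end{align}
where the last step uses the Cauchy--Schwarz inequality and independence. For $j\in J$ we have $\av[I_jt_j]\ge\frac34\av t_j$, and $\av I_l\le4\varepsilon\eta$ for all $l$. Jensen's inequality now yields
\begin{equation}
\varepsilon^2(1+4\varepsilon\eta N)\ge\tfrac18\left(\tfrac{33}{64}\right)^2>0.0332 .
\end{equation}
Since $\varepsilon^2\le1/256$, it follows that $\varepsilon^3\eta N>0.0073$, which proves Eq.~(\ref{lower}).

The bound (\ref{lower}) leaves open whether interference among the auxiliary photons allows faster convergence in a fixed network. The KLM teleporter does converge faster, as the inverse of its photon number, once its entangled state has been prepared. Our scheme also does not provide a complete BSM. It avoids the need for one, because Bob learns only where to collect the qubit.

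In summary, an array of weakly tapped single photons teleports a photonic qubit faithfully and almost deterministically when every click pattern is used. Compared with the proposal of Ref.~\cite{CLZ}, the success probability rises from $1/2$ towards one, and the QNDM and the Kerr-based BSM are removed. Compared with the KLM teleporter, the entangled resource and the switching needed to prepare it are removed. For any channel loss, the success probability approaches the best value that the sources and detectors allow.

\begin{thebibliography}{99}
\bibitem{Bennett} C. H. Bennett \textit{et al.}, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{Bouwmeester} D. Bouwmeester \textit{et al.}, Nature \textbf{390}, 575 (1997).
\bibitem{Zukowski} M. \.Zukowski, A. Zeilinger, M. A. Horne, and A. K. Ekert, Phys. Rev. Lett. \textbf{71}, 4287 (1993).
\bibitem{Briegel} H.-J. Briegel, W. D\"ur, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 5932 (1998).
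\bibitem{KLM} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{Peng} L.-C. Peng \textit{et al.}, arXiv:2511.08951.
\bibitem{CLZ} Z.-B. Chen, H.-X. Lu, and Y.-D. Zhang, \textit{Linear optics quantum communication over long distances}, arXiv preprint (February 2002).
\bibitem{Grice} W. P. Grice, Phys. Rev. A \textbf{84}, 042331 (2011).
\bibitem{EvL} F. Ewert and P. van Loock, Phys. Rev. Lett. \textbf{113}, 140403 (2014).
\bibitem{Takeda} S. Takeda, T. Mizuta, M. Fuwa, P. van Loock, and A. Furusawa, Nature \textbf{500}, 315 (2013).
\bibitem{Franson} J. D. Franson, M. M. Donegan, and B. C. Jacobs, Phys. Rev. A \textbf{69}, 052328 (2004).
\bibitem{Bartolucci} S. Bartolucci \textit{et al.}, arXiv:2106.13825.
\bibitem{Guanzon} J. J. Guanzon, M. S. Winnel, D. Singh, A. P. Lund, and T. C. Ralph, arXiv:2212.04274.
\bibitem{CL} J. Calsamiglia and N. L\"utkenhaus, Appl. Phys. B \textbf{72}, 67 (2001).
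\bibitem{YIY} T. Yamazaki, R. Ikuta, and T. Yamamoto, \textit{Stabilizer formalism in linear optics and application to Bell-state discrimination}, arXiv preprint (2023).
\bibitem{Kumar} A. Kumar, W. Roga, D. K. Mishra, and M. Takeoka, arXiv:2609.07319.
\bibitem{Sajjad} A. Sajjad, I. Padilla, and S. Guha, arXiv:2603.16795.
\bibitem{Pegg} D. T. Pegg, L. S. Phillips, and S. M. Barnett, Phys. Rev. Lett. \textbf{81}, 1604 (1998).
\bibitem{RL} T. C. Ralph and A. P. Lund, AIP Conf. Proc. \textbf{1110}, 155 (2009).
\bibitem{AR} U. L. Andersen and T. C. Ralph, Phys. Rev. Lett. \textbf{111}, 050504 (2013).
\bibitem{GK} S. K. Goyal and T. Konrad, Sci. Rep. \textbf{3}, 3548 (2013).
\bibitem{DLCZ} L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature \textbf{414}, 413 (2001).
\bibitem{GPS} N. Gisin, S. Pironio, and N. Sangouard, Phys. Rev. Lett. \textbf{105}, 070501 (2010).
\bibitem{filter} N. Gisin, N. Linden, S. Massar, and S. Popescu, Phys. Rev. A \textbf{72}, 012338 (2005).
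\bibitem{VBR} M. Varnava, D. E. Browne, and T. Rudolph, Phys. Rev. Lett. \textbf{97}, 120501 (2006).
\bibitem{BL} D. W. Berry and A. I. Lvovsky, Phys. Rev. Lett. \textbf{105}, 203601 (2010).
\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, Studia Math. \textbf{109}, 101 (1994).
\end{thebibliography}

\end{document}
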